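\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Q{{\bf Q}}\def\Z{{\bf Z}}\def\C{{\bf C}}\def\R{{\bf R}}
\def\A{{\bf A}}\def\Af{{\bf A}_f}
\def\cO{\mathcal{O}}\def\cU{\mathcal{U}}\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}\def\cX{\mathcal{X}}\def\cZ{\mathcal{Z}}
\def\cA{\mathcal{A}}\def\cB{\mathcal{B}}\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}\def\cL{\mathcal{L}}\def\cN{\mathcal{N}}
\def\cT{\mathcal{T}}\def\cW{\mathcal{W}}\def\fZ{\mathfrak{Z}}
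\def\bs{\mathbf{s}}\def\one{\mathbf{1}}
\def\et{{\rm \acute{e}t}}\def\ord{{\rm ord}}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GSp}{GSp}\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Eis}{Eis}\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ev}{ev}\DeclareMathOperator{\pol}{pol}

\title[Eisenstein classes for $\operatorname{GU}(2,2)$]{Trace compatible classes for $\operatorname{GU}(2,2)$ and the $p$-adic Asai $L$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Cauchi's two variable family of trace compatible classes to $\GU(g,g)$, to every prime $p$ and to the whole tower of levels, and we show that it is killed by an Euler factor at each good prime. For $\GU(2,2)$ we prove that all its cuspidal projections vanish, and that its ordinary part degenerates at the boundary to the $p$-adic Asai $L$-function of Bianchi forms. If the tame level is at least $6$, or $p\geq17$, it follows that the ordinary family is non-zero and cannot be extended in the cyclotomic direction.
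\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation.}
Many Euler systems are obtained by pushing Siegel units forward to a larger Shimura variety. Faltings \cite{Fa} constructed analogues of Siegel units on Siegel varieties of any genus. Cauchi \cite{Ca} pushed the classes of genus two forward to the Shimura fourfold of $\GU(2,2)$. The resulting classes lie in $H^5_\et(Y_{\GU(2,2)},\Z_p(3))$, where one would look for an Euler system for the six-dimensional Galois representations of this fourfold.

The main theorem of that paper, \cite[Theorem B]{Ca}, says that these classes are trace compatible in a tower of levels indexed by two integers $n$ and $m$. The relation in $m$ is proved for $n\geq 3m+3$ and for $p$ unramified in the imaginary quadratic field. In \cite[\S6.4]{Ca}, Cauchi explains why his method gives no relation in the cyclotomic tower, and asks how the classes are related to values of the exterior square $L$-function.

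Loeffler \cite{Lo} has since derived relations of this kind from a general open orbit condition. His method gives a cyclotomic variable when the stabiliser of a point of the open orbit has trivial multiplier, which is not the case here. Shah \cite{Sh} has proved adelic distribution relations for the Eisenstein classes. To our knowledge, three questions about Cauchi's family remained open: whether it is non-zero, whether some other method extends it to the cyclotomic tower, and which $L$-values it computes. These questions are the subject of this article.

\subsection{Main results.}
Let $F$ be an imaginary quadratic field, let $H=\GSp_{2g}\subset G=\GU(g,g)$, and put $d=g(g+1)/2$. Fix a prime $p$, a tame level $N$ prime to $p$, and an integer $c>1$ prime to $6Np$. For $n\geq m\geq1$ we define in \S\ref{s:trace} a level $V_{n,m}$ and a class
\[ \cZ_{n,m}\in H^{2d-1}_\et(Y_G(V_{n,m}),\Z_p(d)). \]
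For $g=2$ this is the class ${}_c\cZ_{Np^n,Mp^m,u}$ of \cite{Ca}, and the maps $\pi_p,f_p$ and the operator $\cU_p$ below are the ones used there. At a good prime $\ell$ we define a spherical Hecke operator $\cP_\ell$. If $\ell$ splits in $F$, it is the reciprocal of the local $L$-factor of the dual $g$-th exterior power at $-g/2$.

\begin{thmx}[Theorems \ref{t:vertical} and \ref{t:horizontal}]\label{A}
Let $g\geq1$, let $p$ be any prime, and let $n\geq m\geq 1$. Then:
\begin{enumerate}
\item $\Tr_{\pi_p}(\cZ_{n+1,m})=\cZ_{n,m}$;
\item $\Tr_{f_p}(\cZ_{n,m+1})=\cU_p\cdot\cZ_{n,m}$ if $n\geq m+1$;
\item $\cP_\ell\cdot\cZ_{n,m}=0$ for every good prime $\ell$.
\end{enumerate}
\end{thmx}

Parts (1) and (2) cover the whole tower. For unramified $p$ they are within the scope of \cite{Lo}, once the open orbit has been found. Part (3) is a relation of a different kind, and it holds integrally. It leads to a negative answer to Cauchi's question for cusp forms.

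\begin{thmx}[Theorem \ref{t:cusp}]\label{B}
Let $g=2$, and let $\pi$ be any cuspidal automorphic representation of $G$ which is cohomological for the trivial coefficient system. Every Hecke-equivariant projection to $\pi$ kills all the classes $\cZ_{n,m}$.
\end{thmx}

The classes do compute $L$-values, but these belong to Eisenstein series. The Siegel parabolic of $\GU(2,2)$ has Levi factor $\GL_{2/F}\times\GL_1$, and the exterior square $L$-function of a representation induced from it contains an Asai $L$-function as a factor. Let $\fZ^\ord_{n,m}$ be the components of the ordinary class of \cite[\S6.3]{Ca}, and let $\fZ^\ord_{n,m}(a)$, for $a\in(\Z/p^m)^\times$, be their translates by diamond operators. In \S\ref{s:boundary} we define a boundary map $\partial$ to the cohomology of a Bianchi manifold.

\begin{thmx}[Theorem \ref{t:rec}]\label{C}
Let $g=2$, take the level away from $p$ to be $V_1(N)$, and suppose $p^m\geq3$ and $Np^n\geq4$. Let $\Psi$ be an ordinary cuspidal Bianchi eigenform of weight $(1,1)$ and level $Np^n$, with modular symbol $\phi^*_\Psi$. Let $\mu_\Psi$ be its $p$-adic Asai $L$-function, the measure on $\Z_p^\times$ constructed by Loeffler and Williams \cite{LW}. Then
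\[ \langle\phi^*_\Psi,\partial\,\fZ^\ord_{n,m}(a)\rangle=\pm\kappa c^2\,\mu_\Psi(a+p^m\Z_p), \]
where $\kappa\neq0$ is the normalising constant of Faltings' classes.
\end{thmx}

From this we deduce that the number of variables in \cite[Theorem B]{Ca} is best possible, in the following sense.

\begin{thmx}[Theorem \ref{t:cyclo}]\label{D}
Let $g=2$, and suppose that $N\geq6$ or $p\geq17$. For all sufficiently large $m$ and all $n\geq m$:
\begin{enumerate}
\item the class $\fZ^\ord_{n,m}$ has non-zero image in Betti cohomology with $\Q_p$-coefficients;
\item there is a constant $r_0$ such that, if $b\in\Z_p$, $k\geq0$ and $b\,\cU_p^k\cZ_{n,m}$ is the trace of a class in $H^5_\et(Y_G(V_{n,m})_{\Q(\mu_{p^r})},\Z_p(3))$, then $v_p(b)\geq r-r_0$.
\end{enumerate}
In particular, no non-zero multiple of the family extends to a trace compatible family in the cyclotomic tower, even up to powers of $\cU_p$.
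\end{thmx}

We parametrise the push-forward classes by Schwartz functions, as in \cite{LSZ} and \cite{Sh}. All of Theorem \ref{A} then comes from one open orbit, whose stabiliser is a one-dimensional torus. This is the torus which obstructs the cyclotomic relation in \cite{Ca}. At a good prime it forces a root of the Hecke polynomial to act by a scalar.

An analytic counterpart of Theorem \ref{B} is the vanishing of symplectic periods of cusp forms \cite{JR}. The period on the split group $\GL_{2g}$ which corresponds to our classes is studied by Lu and Xi \cite[\S5]{LX}. For Theorem \ref{C} we compute the degeneration of the polylogarithm topologically, an idea used by Kings \cite{Ki1} for Hilbert modular varieties. Non-vanishing of residues of Eisenstein classes of higher weight on Siegel varieties is due to Lemma \cite{Le}.

\subsection{Structure of the paper.}
In \S\ref{s:prelim} we attach cohomology classes to functions on a local $G$-space. Theorem \ref{A} is proved in \S\ref{s:trace} and Theorem \ref{B} in \S\ref{s:cusp}. In \S\ref{s:boundary} we compute the boundary of the classes and prove Theorem \ref{C}. Theorem \ref{D} is proved in \S\ref{s:cyclo}. The matrix calculation behind the open orbit is in Appendix \ref{app}.

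\section{Preliminaries}\label{s:prelim}

\subsection{The groups}
Let $\cO$ be the ring of integers of $F$, and put $\cO_\ell=\cO\otimes\Z_\ell$. Let $J=\left(\begin{smallmatrix}&I'\\-I'&\end{smallmatrix}\right)$, where $I'$ is the antidiagonal $g\times g$ matrix of ones. For a ring $R$ put
\[ G(R)=\{\gamma\in\GL_{2g}(R\otimes\cO):\ \bar\gamma^tJ\gamma=\nu(\gamma)J,\ \nu(\gamma)\in R^\times\},\qquad H(R)=G(R)\cap\GL_{2g}(R). \]
We write $e_i$ for the standard column vectors and $E_{ij}$ for the matrix units. Let $W=\Z^{2g}$ be the module of row vectors, let $w_0=(0,\dots,0,1)$, and let $Q\subset H$ be the stabiliser of $w_0$. Let $V_1(N)\subset G(\widehat\Z)$ and $U_1(N)\subset H(\widehat\Z)$ be the stabilisers of $w_0$ modulo $N$.

Let $T\subset G$ be the diagonal torus, let $\cN$ and $\bar\cN$ be the upper and lower unipotent subgroups, and put $\bar B=T\bar\cN$. Set
\[ \bs(x)=\operatorname{diag}(x,1,x,1,\dots,x,1),\qquad \eta_\ell=\operatorname{diag}(\ell^{2g-1},\dots,\ell,1). \]
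Both lie in $Q$, and $\nu(\bs(x))=x$. Let $S$ be the image of $\bs$. An element $t\in T(\Q_\ell)$ is \emph{dominant} if $t_i/t_j\in\cO_\ell$ for all $i<j$. We write $G(\ell^r)$, $Q(\ell^r)$, etc., for the kernel of reduction modulo $\ell^r$ on $\Z_\ell$-points.

\subsection{The Shimura varieties}
Let $Y_H(U)$ and $Y_G(K)$ be the Shimura varieties over $\Q$. Let $X_H^+\subset X_G^+$ be the connected symmetric domains, and let a superscript $+$ on a group of rational points mean $\nu>0$. All levels $K$ are assumed sufficiently small, in the sense that the groups $G(\Q)^+\cap\gamma K\gamma^{-1}$, $\gamma\in G(\Af)$, are torsion-free.

If $\gamma^{-1}K'\gamma\subset K$, right translation gives a finite \'etale map $[\gamma]:Y_G(K')\to Y_G(K)$. If $\gamma^{-1}U\gamma\subset K$, it gives a finite map $\iota_\gamma:Y_H(U)\to Y_G(K)$ of codimension $d-g$. The Hecke operator $\cU_t$ is pull-back to level $K\cap tKt^{-1}$ followed by $[t]_*$. It is the operator of the double coset $Kt^{-1}K$.

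We normalise the Shimura data so that $W$ gives the homology of the universal abelian scheme. This is the normalisation in which $U_1(N)$ classifies points of order $N$, as in \cite{Ca}. A $U$-stable lattice $L\subset W\otimes\Af$ defines an abelian scheme $\cA_L\to Y_H(U)$, whose fibre at the complex point $[z,h]$ is $W_\R/(W_\Q\cap Lh^{-1})$.

\subsection{Eisenstein classes}
For an abelian scheme $A$ of relative dimension $g$, Faltings' class $z^A\in H^{2g-1}_\et(A\smallsetminus A[c],\Z_p(g))$ has the following properties (\cite[\S3]{Fa}, \cite[\S\S3.2--3.3]{Ca}).
\begin{itemize}
\item[(E1)] It commutes with base change.
\item[(E2)] The trace along an isogeny $A\to A'$ of degree prime to $c$ sends $z^A$ to $z^{A'}$.
\item[(E3)] Its residue is $\kappa\,(c^{2g}(0)-A[c])$, for a fixed integer $\kappa\neq0$ (denoted $N_m^2$ in \cite{Ca}).
\end{itemize}

Let $\Af^c$ be the finite ad\`eles away from $c$. At primes dividing $c$, our levels will be integral and our lattices standard. Let $\phi$ be a locally constant, compactly supported, $\Z_p$-valued function on $W\otimes\Af^c$ with $\phi(0)=0$. Suppose that it is invariant under $U$, for the action $(h\phi)(w)=\phi(wh)$. Choose a $U$-stable lattice $L$ under whose translations $\phi$ is invariant. Then $\phi$ is a locally constant function on a finite \'etale scheme $D\subset\cA_L$ of non-zero torsion points of order prime to $c$. Define
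\[ \Eis_U(\phi)=\Tr_{D/Y_H(U)}\big(\phi\cdot z^{\cA_L}|_D\big)\in H^{2g-1}_\et(Y_H(U),\Z_p(g)). \]
By (E2), applied to $\cA_{L'}\to\cA_L$ for $L'\subset L$, this is independent of $L$. By (E1) and transitivity of traces, $\phi\mapsto\Eis_U(\phi)$ commutes with pull-backs and traces between levels, and with translation by $H(\Af^c)$; compare \cite[Theorem A]{Sh}. The Eisenstein class of level $U_1(N)$ in \cite{Ca} is attached to the characteristic function of $w_0+N\widehat W$, where $\widehat W$ is the standard lattice.

\subsection{The push-forward map}
Fix a prime $\ell\nmid c$, possibly $\ell=p$. Let $\cX$ be the quotient of $W_{\Q_\ell}\times G(\Q_\ell)$ by the relation
\[ [w,h\gamma]=[wh,\gamma]\qquad(h\in H(\Q_\ell)). \]
The group $G(\Q_\ell)$ acts on $\cX$ on the right, and the open subset $\cX^\circ=\{w\neq0\}$ is $Q(\Q_\ell)\backslash G(\Q_\ell)$. Let $\cS(\cX)$ be the module of locally constant, compactly supported, $\Z_p$-valued functions. For $\Phi\in\cS(\cX)$ write $\Phi_\gamma(w)=\Phi([w,\gamma])$. If $x\in\cX$ has stabiliser $\St(x)$, and $K'\subset K$ are open compact subgroups, then
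\begin{equation}\label{e:tr}
\Tr^K_{K'}\one_{xK'}=[\St(x)\cap K:\St(x)\cap K']\,\one_{xK}.
\end{equation}

Fix the following data away from $\ell$: a level $K^\ell$, an element $\gamma^\ell$, and a function $\phi^\ell$ invariant under $U^\ell=H(\Af^\ell)\cap\gamma^\ell K^\ell(\gamma^\ell)^{-1}$. If $\phi^\ell(0)\neq0$, we only allow functions $\Phi$ supported in $\cX^\circ$.

\begin{definition}
For an open compact $K\subset G(\Q_\ell)$ and $\Phi\in\cS(\cX)^K$, put
\[ Z_K(\Phi)=\sum_{\gamma\in H(\Q_\ell)\backslash G(\Q_\ell)/K}\iota_{\gamma^\ell\gamma,*}\Eis_{U^\ell U_\gamma}(\phi^\ell\otimes\Phi_\gamma)\in H^{2d-1}_\et(Y_G(K^\ell K),\Z_p(d)), \]
where $U_\gamma=H(\Q_\ell)\cap\gamma K\gamma^{-1}$.
\end{definition}

\begin{lemma}\label{l:Z}
The maps $Z_K$ commute with pull-backs, traces and translations, and hence with Hecke operators at $\ell$.
\end{lemma}
\begin{proof}
The sum is finite, and the equivariance of $\Eis$ makes it independent of the representatives. Compatibility with translations is immediate. Let $K'\subset K$, fix $\gamma$, and let $k$ run over $\gamma^{-1}U_\gamma\gamma\backslash K/K'$. The elements $\gamma k$ represent the $(H(\Q_\ell),K')$-double cosets in $H(\Q_\ell)\gamma K$, and
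\[ Y_H(U^\ell U_\gamma)\times_{Y_G(K^\ell K)}Y_G(K^\ell K')=\coprod_kY_H(U^\ell U'_{\gamma k}). \]
Base change gives the statement for pull-backs. The statement for traces follows from the identity $(\Tr^K_{K'}\Phi)_\gamma=\sum_k\Tr^{U_\gamma}_{U'_{\gamma k}}\Phi_{\gamma k}$ and the functoriality of push-forward.
\end{proof}

\section{Trace compatible classes for $\operatorname{GU}(g,g)$}\label{s:trace}

\subsection{The open orbit}
Choose $\theta\in\cO_\ell$ with $\cO_\ell=\Z_\ell[\theta]$. The prime $\ell$ may be split, inert or ramified.

\begin{proposition}\label{p:orbit}
There is an element $u\in G(\Z_\ell)$, commuting with $S$ and fixing $w_0$, such that:
\begin{enumerate}
\item $u^{-1}Q(R)u\cap\bar B(R)=S(R)$ for every $\Z_\ell$-algebra $R$;
\item $G(\ell^r)=u^{-1}Q(\ell^r)u\cdot\bar B(\ell^r)$ for every $r\geq1$.
\end{enumerate}
For $g=2$ one can take $u=u(\theta)$, where $u(\beta)=1+\beta E_{13}+\bar\beta E_{24}$.
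\end{proposition}

The proof is in Appendix \ref{app}. The matrices used in \cite[Appendix A]{Ca} are of the form $u(\theta)$, with $\theta=(-1,0)$ in the split case. Put $x_0=[w_0,u]\in\cX^\circ$, so that $\St(x_0)=u^{-1}Q(\Q_\ell)u$. This stabiliser contains $S(\Q_\ell)$ and fixes $w_0$.

Let $I\subset G(\Z_\ell)$ be the group of matrices which are lower triangular modulo $\ell$. For $n\geq m\geq1$ put
\[ V_{n,m}=\{k\in G(\Z_\ell):\ \eta_\ell^{-m}k\eta_\ell^m\in G(\Z_\ell),\ \ k\equiv\bs(\nu(k))\bmod\ell^m,\ \ w_0k\equiv w_0\bmod\ell^n\}. \]
Allowing $n<m$ would give no new groups.

\begin{lemma}\label{l:U}
Let $V$ be $I$ or $V_{n,m}$, put $V^-=V\cap\bar B$, and let $t$ be dominant. Then
\[ x_0tV=x_0tV^-\qquad\text{and}\qquad\cU_t\one_{x_0V}=\one_{x_0tV}. \]
\end{lemma}
\begin{proof}
Gauss decomposition gives $V=V^+V^0\bar V$, where the factors are the intersections of $V$ with $\cN$, $T$ and $\bar\cN$. We have $tV^+t^{-1}\subset V^+$ and $t^{-1}\bar Vt\subset\bar V$.

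We first show $x_0V=x_0V^-$. For $V=I=\cN(\ell)\bar B(\Z_\ell)$ this follows from Proposition \ref{p:orbit}(2). An element $k\in V_{n,m}$ lies in $S(\Z_\ell)G(\ell^m)$, so the same result gives $k=qb$ with $q\in\St(x_0)$ and $b\in\bar B(\ell^m)$. As $w_0b=w_0k$, we have $b\in V^-$. For general $t$ we deduce
\[ x_0tV=x_0tV^+V^-\subset x_0V^+tV^-\subset x_0V^-tV^-=x_0tV^-. \]

By definition, $\cU_t\one_{x_0V}$ is the trace of $\one_{x_0Vt}$ from $V\cap t^{-1}Vt$ to $V$. This is a sum of $[\bar V:t^{-1}\bar Vt]$ translates. Now $x_0Vt=x_0tV^0(t^{-1}\bar Vt)$ is contained in the orbit $x_0tV=x_0tV^0\bar V$, so the trace is a multiple of $\one_{x_0tV}$. The stabiliser of $x_0t$ in $\bar B$ is $S\subset T$, by Proposition \ref{p:orbit}(1). Hence $x_0tV$ is a disjoint union of $[\bar V:t^{-1}\bar Vt]$ translates of $x_0Vt$. Integrating against a $V$-invariant measure on $x_0tV$ shows that the multiple is $1$.
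\end{proof}

The decomposition of $V$ also gives, as usual, $\cU_t\cU_{t'}=\cU_{tt'}$ for dominant $t$ and $t'$.

\subsection{Compatibility at $p$}
Take $\ell=p$, and write $\eta=\eta_p$ and $\cU_p=\cU_\eta$. Away from $p$, let $K^p$ be any open subgroup of $V_1(N)^p$, let $\gamma^p=1$, and let $\phi^p$ be the characteristic function of $w_0+N\widehat W^p$. The choice of $K^p$ absorbs the integer $M$ and the auxiliary level of \cite{Ca}. We omit it from the notation.

\begin{definition}
Let $\cZ_{n,m}=Z_{V_{n,m}}(\one_{x_0V_{n,m}})\in H^{2d-1}_\et(Y_G(V_{n,m}),\Z_p(d))$.
\end{definition}

\begin{lemma}
The class $\cZ_{n,m}$ is the push-forward along $\iota_u$ of the Eisenstein class of level $U_1(Np^n)$, pulled back to level $H\cap uV_{n,m}u^{-1}$. For $g=2$ it is therefore the class of \cite[\S6.2]{Ca}.
\end{lemma}
\begin{proof}
We must show that $[w,u]\in x_0V_{n,m}$ if and only if $w\in w_0+p^nW_{\Z_p}$. If $[w,u]=x_0k$, then $w=w_0uku^{-1}\equiv w_0\bmod p^n$. Conversely, such a vector is $w_0h$ with $h\in H(p^n)$. Then $[w,u]=x_0u^{-1}hu$ lies in $x_0G(p^n)=x_0\bar B(p^n)$, and $\bar B(p^n)\subset V_{n,m}$.
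\end{proof}

Let $\pi_p:Y_G(V_{n+1,m})\to Y_G(V_{n,m})$ be the projection. For $n\geq m+1$ we have
\[ V_{n,m+1}\subset V':=V_{n,m}\cap\eta V_{n,m}\eta^{-1}=\{k\in V_{n,m}:\eta^{-m-1}k\eta^{m+1}\in G(\Z_p)\}. \]
Let $f_p$ be the composite of the projection $Y_G(V_{n,m+1})\to Y_G(V')$ with $[\eta]:Y_G(V')\to Y_G(V_{n,m})$.

\begin{theorem}\label{t:vertical}
For $n\geq m\geq1$ we have $\Tr_{\pi_p}(\cZ_{n+1,m})=\cZ_{n,m}$. For $n\geq m+1$ we have $\Tr_{f_p}(\cZ_{n,m+1})=\cU_p\cdot\cZ_{n,m}$.
\end{theorem}
\begin{proof}
By Lemma \ref{l:Z} it suffices to prove the identities for functions. Since $\St(x_0)$ fixes $w_0$, its intersection with $V_{n,m}$ is independent of $n$. So the first identity follows from \eqref{e:tr}.

Elements of $V'$ are lower triangular modulo $p^{m+1}$. Proposition \ref{p:orbit}(1), with $R=\Z/p^{m+1}$, gives $\St(x_0)\cap V'=\St(x_0)\cap V_{n,m+1}$. Hence the trace of $\one_{x_0V_{n,m+1}}$ to level $V'$ is $\one_{x_0V'}$. Since $V'$ contains $V_{n,m}^-$, Lemma \ref{l:U} gives $x_0V'=x_0V_{n,m}$. Now apply $[\eta]_*$.
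\end{proof}

\subsection{The relation away from $p$}
Call $\ell$ \emph{good} if it does not divide $cNp$, it is unramified in $F$, and $K^p$ contains $G(\Z_\ell)$. Let $\cW$ be the Weyl orbit of $\bs(\ell)$ in $T(\Q_\ell)/T(\Z_\ell)$. It has $\binom{2g}{g}$ elements if $\ell$ is split, and $2^g$ if $\ell$ is inert.

\begin{definition}\label{d:P}
Let $\cP_\ell$ be the spherical Hecke operator whose eigenvalue on the normalised principal series of an unramified character $\chi$ of $T(\Q_\ell)$ is
\[ \prod_{t\in\cW}\big(1-\ell^{g/2}\chi(t)^{-1}\big). \]
\end{definition}

\begin{theorem}\label{t:horizontal}
For good $\ell$, the operator $\cP_\ell$ has coefficients in $\Z[1/\ell]$, and $\cP_\ell\cdot\cZ_{n,m}=0$.
\end{theorem}
\begin{proof}
We recall Bernstein's description of the Hecke algebra of the Iwahori subgroup $I$ (\cite[\S3]{Lu}, \cite{Ha}). For $t\in T(\Q_\ell)$ let $\Delta(t)$ be the absolute value of the determinant of $t$ on $\operatorname{Lie}\cN$. The operators $\cU_t$, for $t$ dominant, are invertible over $\Z[1/\ell]$. There is a homomorphism $t\mapsto\Theta_t$ on $T(\Q_\ell)/T(\Z_\ell)$ with $\Theta_t=\Delta(t)^{1/2}\cU_t$ for dominant $t$. Weyl-invariant polynomials in the $\Theta_t$ are central, and act on spherical vectors through the Satake isomorphism, with $\Theta_t$ corresponding to $\chi(t)^{-1}$.

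Thus $\cP_\ell$ acts on spherical vectors as the central element
\[ \tilde\cP=\prod_{t\in\cW}(1-\ell^{g/2}\Theta_t). \]
Among the pairs $i<j$, there are $g(g+1)/2$ with $i$ odd and $j$ even, and $g(g-1)/2$ with $i$ even and $j$ odd. So $\Delta(\bs(\ell))=\ell^{-g}$. The other values of $\Delta$ on $\cW$ differ from this by even powers of $\ell$. Hence $\tilde\cP$ and $\cP_\ell$ are defined over $\Z[1/\ell]$.

Both $\eta_\ell$ and $\bs(\ell)\eta_\ell$ are dominant, and $\bs(\ell)$ fixes $x_0$. By Lemma \ref{l:U},
\[ \cU_{\bs(\ell)\eta_\ell}\one_{x_0I}=\cU_{\eta_\ell}\one_{x_0I},\qquad\text{that is,}\qquad\ell^{g/2}\Theta_{\bs(\ell)}\one_{x_0I}=\one_{x_0I}. \]
So $\tilde\cP$ kills $\one_{x_0I}$. Being central, it commutes with averaging over $K=G(\Z_\ell)$. Therefore $\cP_\ell\one_{x_0K}=0$.

Let $\Phi^0$ be the characteristic function of $\{[w,k]:w\in W_{\Z_\ell},\,k\in K\}$. The orbit $x_0K$ is the subset on which $w$ is primitive, so $\one_{x_0K}(x)=\Phi^0(x)-\Phi^0(x\ell^{-1})$. Hence $\cP_\ell\Phi^0$ is invariant under $[w,\gamma]\mapsto[\ell w,\gamma]$. It has compact support, so it vanishes on $\cX^\circ$, and then everywhere by continuity.

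Finally $\cZ_{n,m}=Z_K(\Phi^0)$, for data away from $\ell$ whose function at $p$ vanishes at $0$. We conclude by Lemma \ref{l:Z}.
\end{proof}

\section{Projection to cuspidal representations}\label{s:cusp}

Fix an isomorphism $\bar\Q_p\simeq\C$. If $\ell$ is split, then $G(\Q_\ell)=\GL_{2g}(\Q_\ell)\times\Q_\ell^\times$. An unramified representation has Satake parameters $(\alpha_1,\dots,\alpha_{2g};z)$, and the numbers $\chi(t)$, $t\in\cW$, are the products $z\alpha_{i_1}\cdots\alpha_{i_g}$ with $i_1<\dots<i_g$.

\begin{corollary}\label{c:generic}
Let $\ell$ be good, and let $\pi_\ell$ be an irreducible unitary unramified representation of $G(\Q_\ell)$. Suppose that $\pi_\ell$ is tempered, or that $\ell$ is split and $\pi_\ell$ is generic. Then $\cZ_{n,m}$ vanishes after localising at the Hecke eigensystem of $\pi_\ell$.
\end{corollary}
\begin{proof}
In the tempered case $|\chi(t)|=1$. In the generic case $|z|=1$ and $|\alpha_i|<\ell^{1/2}$ by \cite[Corollary 2.5]{JS}. In both cases $|\chi(t)|<\ell^{g/2}$, so $\cP_\ell$ is invertible in the localisation.
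\end{proof}

Now let $g=2$. The operators $\cP_\ell$ can vanish on non-tempered representations, and for these we also use the prime $p$. By a \emph{projection to $\pi$} we mean a $\Z_p$-linear map
\[ \varinjlim_{K_p}H^5_\et(Y_G(K^pK_p),\Z_p(3))\longrightarrow\pi_f^{K^p} \]
which commutes with $G(\Q_p)$ and with the spherical Hecke operators at almost all primes. An equivariant map to $\pi_f^{K^p}\otimes H^1(\Q,V)$, for a Galois representation $V$, is determined by its composites with linear forms on $H^1(\Q,V)$, so such maps are covered too.

\begin{theorem}\label{t:cusp}
Let $\pi$ be a cuspidal automorphic representation of $\GU(2,2)$ which is cohomological for the trivial coefficient system. Every projection to $\pi$ kills all the $\cZ_{n,m}$.
\end{theorem}
\begin{proof}
Suppose not. By Theorem \ref{t:horizontal} and Lemma \ref{l:Z}:
\begin{itemize}
\item[(a)] for almost all $\ell$, one of the numbers $\chi(t)$, $t\in\cW$, attached to $\pi_\ell$ equals $\ell$;
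\item[(b)] $\pi_p$ is a quotient of $C_c^\infty(Q(\Q_p)\backslash G(\Q_p))$.
\end{itemize}
The central character $\omega_\pi$ is trivial at infinity, so $\pi$ is unitary.

\emph{Step 1: the shape of $\pi$.} By \cite[Theorem A.1]{Shin}, $\pi$ has a base change $\Pi$ to $\GL_4(\A_F)$, compatible with $\pi$ at almost all primes, which is an isobaric sum of conjugate self-dual discrete representations. By \cite{MW} we can write $\Pi=\boxplus_i\,\sigma_i[k_i]$. Here $\sigma_i$ is unitary cuspidal on $\GL_{n_i}$, and $\sigma[k]$ is the sum of the twists $\sigma|\cdot|^{(k-1)/2},\dots,\sigma|\cdot|^{(1-k)/2}$. Consider the partition of $4$ in which each $k_i$ is repeated $n_i$ times, and let $\ell$ be a large split prime.

For the partitions $(1,1,1,1)$ and $(2,1,1)$, the bound of \cite{JS} gives $|\alpha_i\alpha_j|<\ell$ for all $i<j$. This contradicts (a).

For $(3,1)$ and $(4)$, $\pi_\ell$ is a subquotient of the space of sections of a line bundle on ${\bf P}^3(\Q_\ell)$. Consider the unipotent radical $M_2(\Q_\ell)$ of the Siegel parabolic. The stabiliser in it of any point of ${\bf P}^3$ contains $\{x:xv=0\}$ for some vector $v\neq0$, and a non-degenerate character is non-trivial on this subgroup. So the non-degenerate twisted Jacquet modules of $\pi_\ell$ vanish. This is impossible, because a non-zero cusp form has a non-zero non-degenerate Fourier coefficient \cite{Li}.

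So the partition is $(2,2)$. At an unramified place of $F$ of norm $q$, the parameters of $\Pi$ are $q^{\pm1/2}\beta_1$ and $q^{\pm1/2}\beta_2$, with $|\beta_1\beta_2|=1$ and $|\beta_i|\leq q^{1/4}$ by \cite{GJ}. Of the six products of two parameters, only $q\beta_1\beta_2$ has absolute value greater than $q^{1/2}$. For inert $\ell$, the four numbers $|\chi(t)|^2$ are the absolute values of four of these products. So for almost all $\ell$, split or inert, one $\chi(t)$ equals $\ell$ and the others have absolute value at most $\ell^{1/2}$.

For split $\ell$, (a) now gives $z\beta_1\beta_2=1$, so $\omega_\pi(\ell)=z^2\alpha_1\alpha_2\alpha_3\alpha_4=1$. Thus $\omega_\pi|_{\A^\times}$ is trivial or is the quadratic character of $F$. The latter is odd, so $\omega_\pi|_{\A^\times}$ is trivial.

\emph{Step 2: $\pi$ is a theta lift.} The subgroup $G'=\{\det=\nu^2\}$ of $G$ contains $H$. It is the group $\operatorname{GSpin}(V_6)$ of a quadratic space $V_6$, a rational form of $\wedge^2\otimes\nu^{-1}$. By Step 1, the forms in $\pi$ restrict on $G'$ to cusp forms on $\SO(V_6)$. Let $\pi'$ be an irreducible constituent of the space they span. The parameters of its standard $L$-function are the $\chi(t)$, together with $\pm1$ at inert primes. So its partial $L$-function is a partial $\zeta(s-1)$ times an Euler product which converges absolutely for $\operatorname{Re}s>3/2$. It has a pole at $s=2$.

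By \cite[Theorem 1.1]{GJS}, if the partial standard $L$-function of a cuspidal representation of $\operatorname{O}(V)$ has a pole at $\frac12\dim V-j>0$, then a twist of it by a sign character has non-zero theta lift to $\operatorname{Sp}_{2j}$. Apply this, with $j=1$, to a cuspidal representation of $\operatorname{O}(V_6)$ lying over $\pi'$. It follows that $\pi'_p$ and its dual, which is its complex conjugate, are quotients of $C_c^\infty(V_6(\Q_p))$.

The restriction of $\pi_p$ to $G'(\Q_p)$ is a finite direct sum of $G(\Q_p)$-conjugates of $\pi'_p$, and this conjugation is induced by similitudes of $V_6$. So the dual of every summand is a quotient of $C_c^\infty(V_6(\Q_p))$. By (b) and Frobenius reciprocity, some summand is a quotient of $C_c^\infty(Q(\Q_p)\backslash G'(\Q_p))$. Pairing the two quotients, we obtain a non-zero $G'(\Q_p)$-invariant distribution on $Q(\Q_p)\backslash G'(\Q_p)\times V_6(\Q_p)$.

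\emph{Step 3: there is no such distribution.} By \cite[Theorems 6.9 and 6.15]{BZ}, it suffices to show that no orbit carries an invariant measure. Equivalently, the stabiliser $Q_v$ of each $v\in V_6(\Q_p)$ is not unimodular.

Under $H$, the space $V_6$ is the sum of a fixed line and a space $V_5$, so we may assume $v\in V_5$. The group $Q$ maps isomorphically onto the stabiliser in $\SO(V_5)$ of an isotropic plane $\mathcal I$. Choose $e\in\mathcal I\cap v^\perp$ which is not a multiple of $v$, and then an isotropic $f\in v^\perp$ with $(e,f)=1$. Let $\lambda(x)$ multiply $e$ by $x$ and $f$ by $x^{-1}$, and fix $\langle e,f\rangle^\perp$. Then $\lambda(x)\in Q_v$.

The nilradical of $\operatorname{Lie}Q$ is $\mathcal I\oplus\wedge^2\mathcal I$, so $\lambda(x)$ has determinant $x^2$ on $\operatorname{Lie}Q$. The quotient $\operatorname{Lie}Q/\operatorname{Lie}Q_v$ embeds in $V_5$, so the determinant on it is $x^k$ with $|k|\leq1$. Hence the determinant on $\operatorname{Lie}Q_v$ is a positive power of $x$, and $Q_v$ is not unimodular.
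\end{proof}

\section{Degeneration at the Siegel boundary}\label{s:boundary}

In this section $g=2$, $K^p=V_1(N)^p$, $p^m\geq3$ and $Np^n\geq4$. The levels are then sufficiently small, since an element of $V_{n,m}$ with $\nu=1$ lies in $G(p^m)$. Cohomology is Betti cohomology of complex points, with coefficients in $\Q_p$ or a finite extension of it. All signs $\pm$ depend only on fixed choices of orientations.

\subsection{Projection to the ordinary part}\label{ss:ord}
Take $\theta\in\cO$ with $\cO=\Z[\theta]$. Any other generator of $\cO_p$ is $a\theta+b$, with $a\in\Z_p^\times$ and $b\in\Z_p$. Put $t_a=\operatorname{diag}(1,a,a^{-1},1)\in Q(\Z_p)$. We have $u(b)\in Q(\Z_p)$ and $t_au(\beta)t_a^{-1}=u(a\beta)$, so this change of generator replaces $x_0$ by $x_0t_a^{-1}$. The element $t_a$ normalises $V_{n,m}$, and lies in it if $a\equiv1\bmod p^m$. So the classes change by a diamond operator, which commutes with $\cU_p$ and depends only on $a$ modulo $p^m$.

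As in \cite[\S6.3]{Ca}, put $K_{n,m}=\eta^{-m}V_{n,m}\eta^m$ and $\fZ_{n,m}=[\eta^m]_*\cZ_{n,m}$. We only need the image of the ordinary class in Betti cohomology, where it is
\[ \fZ^\ord_{n,m}=\lim_{k\to\infty}\cU_p^{k!-m}\fZ_{n,m}. \]
For an integer $a$ prime to $p$, we write $\fZ_{n,m}(a)$ and $\fZ^\ord_{n,m}(a)$ for the classes formed with $a\theta$.

Let $k\geq0$ and $r=2(m+k)$. Put $\gamma=u(\theta/p^r)\in G(\Q)$, an element whose components away from $p$ lie in $K^p$. We have $x_0\eta^{m+k}=[w_0,\gamma]=:x_r$. Lemma \ref{l:U} gives
\begin{equation}\label{e:zr}
\cU_p^k\fZ_{n,m}=Z_{K_{n,m}}(\one_{x_rK_{n,m}}),\qquad x_rK_{n,m}=x_r(K_{n,m}\cap\bar B).
\end{equation}

\subsection{The boundary map}
We use some standard facts on a bundle $\rho:\cT\to B$ of oriented compact real tori of dimension $e$, viewed as a bundle of groups. Its cohomology is the direct sum of the spaces $H^i(B,R^j\rho_*\Q_p)$. On this summand, said to be of type $(i,j)$, fibrewise multiplication by $b$ acts as $b^j$ by pull-back and as $b^{e-j}$ by push-forward. Hence a homomorphism of torus bundles, covering a map of the bases, preserves $j$ under pull-back and $e-j$ under proper push-forward. In both cases it acts on the coefficients by the fibrewise map. Translation by a torsion section acts trivially, and the class of a torsion section has type $(0,e)$.

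Let $P\subset G$ be the stabiliser of the isotropic plane $\cL=\langle e_2,e_4\rangle$, and put $P_H=P\cap H$. Write $W=W'\oplus W''$, where $W'$ has coordinates $1,3$ and $W''$ has coordinates $2,4$. The Levi factor of $P$ preserving this decomposition is $\GL_{2/F}\times S$. Here $\GL_{2/F}$ consists of the elements with $\nu=1$, identified with their block in rows and columns $2,4$. For example, $u(\beta)=\left(\begin{smallmatrix}1&\bar\beta\\0&1\end{smallmatrix}\right)$.

The unipotent radicals of $P$ and $P_H$ are $1+R_G$ and $1+R_H$, where $R_H\subset R_G$ are spaces of maps $W''\to W'$, of dimensions $3$ and $4$. We use $(x_{23},x_{41},x_{43})$ as coordinates on $R_H$, so that $w_0x=(x_{41},0,x_{43},0)$. As a representation of $\SL_2(F)$, the space $R_G$ is that of hermitian matrices, with highest weight vector $E_{23}$. Let
\[ j:\Sym^2W''_\Q\longrightarrow R_H(\Q) \]
be the $\SL_2(\Q)$-isomorphism with $j(w_0^2)=E_{23}$.

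Let $\cH_2\subset\cH_3$ be hyperbolic $2$-space and $3$-space, and let $o\in X_H^+$ be the standard base point. Writing points as $(1+x)\,y\,\bs(t)^{-1}o$, with $y$ in $\SL_2(\R)$ or $\SL_2(\C)$, gives
\[ X_H^+=\R_{>0}\times\cH_2\times R_H(\R)\ \subset\ X_G^+=\R_{>0}\times\cH_3\times R_G(\R). \]
Put $K=K^pK_{n,m}$ and $\Gamma_P=P(\Q)^+\cap K$. Since $K$ is defined by congruences on entries, $K\cap P$ is the product of its Levi and unipotent parts, and $\Gamma_P=\Gamma_F\ltimes\Lambda_G$. The determinant of an element of $\Gamma_F$ is a root of unity congruent to $1$ modulo $p^m$, so it is $1$. Hence $\Gamma_F$ is contained in the stabiliser $\Gamma^*$ of $(0,1)$ modulo $Np^n$ in $\SL_2(\cO)$. Put $Y^*=\Gamma^*\backslash\cH_3$.

The space $\cB_G=\Gamma_P\backslash X_G^+$ covers a component of $Y_G(K)(\C)$. Up to the factor $\R_{>0}$, it is a bundle of tori $R_G(\R)/\Lambda_G$ over $\Gamma_F\backslash\cH_3$. Poincar\'e duality identifies $H^3$ of a fibre with $H_1=R_G(\Q_p)$.

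\begin{definition}
The map $\partial:H^5(Y_G(K)(\C),\Q_p)\to H^2(Y^*,R_G(\Q_p))$ is pull-back to $\cB_G$, followed by projection to type $(2,3)$ and by the trace from $\Gamma_F$ to $\Gamma^*$.
\end{definition}

\subsection{Degeneration of the Eisenstein class}
We recall Kings' construction of Eisenstein classes from Siegel units \cite{Ki2}, in the form needed here. Let $\Gamma\subset\SL_2(\Z)$ be a torsion-free congruence subgroup, and let $L''\subset W''$ be a $\Gamma$-stable lattice of index prime to $c$. Consider the elliptic curve
\[ \cE=\cE_{L''}=(\Gamma\ltimes L'')\backslash(\cH_2\times W''_\R). \]
Let $\mathscr L$ be the local system on $\cE$ given by the dual of the space of polynomials of degree at most $2$ on $W''_{\Q_p}$. This dual is spanned by the evaluations $\ev_y$.

Kato's functions ${}_c\vartheta$ on the coverings $\cE_{p^kL''}$ have divisor $c^2(0)-\cE_{p^kL''}[c]$, and they are compatible with norms along isogenies of degree prime to $c$ \cite[Proposition 1.3]{Ka}. The points of $\cE_{p^kL''}$ above $y\in W''_\R$ are the $y-l$, with $l\in L''/p^kL''$. Multiply the class of ${}_c\vartheta$ in $H^1$ by the section whose value at $y-l$ is $\ev_l$ modulo $p^k$. Take the trace to $\cE$, and pass to the limit. This gives a class
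\[ \pol\in H^1(\cE\smallsetminus\cE[c],\mathscr L). \]
Its residue is $(c^2-1)\ev_0$ at $0$, and $-\ev_y$ at any other $c$-torsion point $y$. For $b$ prime to $c$, it is fixed by the trace of multiplication by $b$, acting on coefficients by $\ev_y\mapsto\ev_{by}$.

For a non-zero torsion section $y$ of order prime to $c$, let $E(\one_{y+\widehat L''})\in H^1(\Gamma,\Sym^2W''_{\Q_p})$ be the image of $y^*\pol$ under $\ev_l\mapsto(y-l)^2$. This is the second moment of the Siegel units: it is the limit of the sums $\sum_v[{}_c\vartheta(v)]\otimes v^2$ over $v\in(y+L'')/p^kL''$. By norm compatibility, $E$ extends to a linear map on Schwartz functions on $W''\otimes\Af^c$ vanishing at $0$. This map commutes with pull-backs and traces.

Let $\vol'$ be the volume form of mass $1$ on $W'_\R/W'$. Define $\jmath:\Sym^2W''\to\wedge^2R_H^\vee$ by letting $\jmath(v^2)$ be the pull-back of $\vol'$ under $x\mapsto vx$.

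\begin{proposition}\label{p:H}
Let $\phi$ be $U$-invariant, with support disjoint from $W'\otimes\Af^c$. Put $\phi''(y)=\int\phi(w'+y)\,dw'$, where $\widehat W'$ has volume $1$. Let $\Lambda\subset R_H(\Q)$ be a $\Gamma$-stable lattice with $\Gamma\ltimes\Lambda\subset U$. The pull-back of $\Eis_U(\phi)$ to $\cB=(\Gamma\ltimes\Lambda)\backslash X_H^+$ has type $(1,2)$, and equals
\[ \pm\kappa c^2\,\jmath(E(\phi''))\in H^1(\Gamma,\wedge^2R_H(\Q_p)^\vee). \]
\end{proposition}
\begin{proof}
We drop the factor $\R_{>0}$. Both sides are linear in $\phi$, and pull-back to a finite covering is injective. So we may take $\phi=\one_{w+\widehat L}$, where $L=AW=L'\oplus L''$ for an integer $A$ prime to $c$, and $w=w'+w''$ has order prime to $c$ modulo $L$, with $w''\notin L''$. We may also assume that $\Gamma\ltimes\Lambda$ preserves $L$, and fixes $w$ and all $c$-torsion points modulo $L$.

Let $\cT$ be the pull-back of $\cA_L(\C)$ to $\cB$, and let $z$ be the pull-back of $z^{\cA_L}$. The space $\cT$ is a quotient of the set of points $(\tau,x,v'+v'')\in\cH_2\times R_H(\R)\times W_\R$. An element $b\in\Lambda$ acts by $x\mapsto x+b$ and $v'\mapsto v'-v''b$. So the coordinate $\xi=v'+v''x$ is $\Lambda$-invariant. Forgetting $x$ and $\xi$ makes $\cT$ a bundle
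\[ \rho:\cT\longrightarrow\cE \]
of five-dimensional tori $R_H(\R)/\Lambda\times W'_\R/L'$, on which $l\in L''$ acts by $(x,\xi)\mapsto(x,\xi+lx)$.

For $y\in W''_\Q$, let $\omega_y$ be the pull-back of $A^{-2}\vol'$ under $(x,\xi)\mapsto\xi-yx$. It is a polynomial of degree $2$ in $y$, and it is equivariant under $\Gamma\ltimes L''$. Hence $\ev_y\mapsto\omega_y$ is a morphism $\omega:\mathscr L\to R^2\rho_*\Q_p$. Put $\cT^\circ=\rho^{-1}(\cE\smallsetminus\cE[c])$. We claim that
\begin{equation}\label{e:claim}
z|_{\cT^\circ}=\pm\kappa c^2\,\omega(\pol)\quad\text{in }H^3(\cT^\circ,\Q_p).
\end{equation}

Consider the Gysin sequence $H^3(\cT)\to H^3(\cT^\circ)\to H^2(\rho^{-1}\cE[c])$. Above a $c$-torsion point $y$ of $\cE$ lie $c^2$ sections of $\cA_L[c]$, namely the loci $\xi-yx=v'$ with $v'\in c^{-1}L'/L'$. Each of them has class $\omega_y$. By (E3), the residue of $z|_{\cT^\circ}$ is $\kappa(c^4-c^2)\omega_0$ above $0$, and $-\kappa c^2\omega_y$ above $y\neq0$. So the two sides of \eqref{e:claim} have the same residue.

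Let $b>1$ be prime to $c$. Multiplication by $b$ on $\cA_L$ covers multiplication by $b$ on $\cE$. On the fibres of $\rho$ it is the isogeny $(x,\xi)\mapsto(x,b\xi)$, of degree $b^2$. It pulls $\omega_{by}$ back to $b^2\omega_y$, so it pushes $\omega_y$ forward to $\omega_{by}$. Hence its trace fixes $\omega(\pol)$. It also fixes $z$, by (E2). The difference of the two sides of \eqref{e:claim} is therefore a fixed vector in the image of $H^3(\cT)$. Viewing $\cT$ as a bundle of four-dimensional tori over $\cB$, we see that the eigenvalues of the trace on $H^3(\cT)$ are of the form $b^{4-j}$ with $j\leq3$. None of these is $1$, which proves \eqref{e:claim}.

The section $w:\cB\to\cT^\circ$ covers the section $w''$ of $\cE$. It is the homomorphism $x\mapsto(x,w''x)$, followed by translation by the torsion section $(0,w')$. So it pulls $\omega_l$ back to $A^{-2}\jmath((w''-l)^2)$. Since $\phi''=A^{-2}\one_{w''+\widehat L''}$, the result follows from \eqref{e:claim}.
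\end{proof}

We have $\jmath(w_0^2)=\pm dx_{41}\wedge dx_{43}$. So Poincar\'e duality on $R_H(\R)/\Lambda$ carries
\begin{equation}\label{e:PD}
\jmath\quad\text{to}\quad\pm\vol(\widehat\Lambda)^{-1}j,
\end{equation}
where $\widehat\Lambda$ is the closure of $\Lambda$ in $R_H(\Af)=\Af^3$, and $\widehat\Z^3$ has volume $1$.

\subsection{Degeneration of the push-forward}
For $r\geq1$ and an integer $a$ prime to $p$, put $\gamma_a=u(a\theta/p^r)\in\SL_2(F)$ and $A_r=Np^{n+2r}$. The element $\gamma_a^{-1}$ induces a proper map $\Gamma_1(A_r)\backslash\cH_2\to Y^*$. On coefficients we use $\operatorname{Ad}(\gamma_a^{-1})\circ j$, which sends $w_0^2$ to $E_{23}$. Let
\[ \Xi_{r,a}\in H^2(Y^*,R_G(\Q_p)) \]
be the push-forward of $E(\one_{w_0+A_r\widehat W''})$.

This is the Asai--Eisenstein element of \cite{LW} for $(k,j)=(1,0)$, with twisting parameter $-a\bar\theta/p^r$. Indeed, modulo $p^i$, both are obtained by pushing a Siegel unit forward to level $Np^{n+i}$, multiplying by the highest weight vector, and taking the trace to $Y^*$.

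\begin{proposition}\label{p:G}
For $k\geq0$ and $r=2(m+k)$,
\[ \partial(\cU_p^k\fZ_{n,m})=\pm\kappa c^2\sum_{\substack{a\bmod p^r\\a\equiv1\bmod p^m}}\Xi_{r,a}. \]
\end{proposition}
\begin{proof}
Put $U=H(\Af)\cap\gamma K^pK_{n+r,m}\gamma^{-1}$. Away from $p$ this is $U_1(N)$. Since $\St(x_r)$ fixes $w_0$, it has the same intersection with $K_{n,m}$ and with $K_{n+r,m}$. By \eqref{e:tr} and \eqref{e:zr},
\[ \cU_p^k\fZ_{n,m}=\iota_{\gamma,*}\Eis_U(\phi),\qquad\phi=\phi^p\otimes\one_{w_0U_p}, \]
where $\iota_\gamma:Y_H(U)\to Y_G(K)$.

We compute the pull-back to $\cB_G$ by base change. The components of the fibre product of $Y_H(U)(\C)$ and $\cB_G$ are indexed by the pairs
\[ (\delta,h)\in G(\Q)^+\times H(\Af)\quad\text{with}\quad\delta\in h\gamma K, \]
taken modulo $H(\Q)^+$ on the left and $\Gamma_P\times U$ on the right. The component of $(\delta,h)$ is a quotient of $X_H^+$. Its point $z$ maps to $[z,h]$ in $Y_H(U)(\C)$, and to $\delta^{-1}z$ in $\cB_G$.

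\emph{Step 1: only pairs with $\delta\in P(\Q)$ contribute.} Each $z\in X_G^+$ defines a hermitian norm on $\C^4$, equivariantly up to scalars. Complex conjugation is an isometry for it when $z\in X_H^+$. So if $\delta z\in X_H^+$, then $v\mapsto\delta^{-1}\bar\delta\bar v$ is an isometry for the norm of $z$.

Let $\Omega\subset\cH_3\times R_G(\R)$ be compact, and suppose that such a point $z$ lies in $\{t\}\times\Omega$, with $t\geq1$. Then $\bs(t)z$ lies in a compact set depending only on $\Omega$. Hence $\bs(t)\delta^{-1}\bar\delta\bs(t)^{-1}$ is bounded. Its entries in rows $1,3$ and columns $2,4$ are $t$ times those of $\delta^{-1}\bar\delta$, and the latter lie in $p^{-r}\cO$ because $\delta\in h\gamma K$. If $t$ is large in terms of $\Omega$ and $r$, they must vanish. Then $\delta\cL$ is defined over $\Q$, so $\delta\in H(\Q)^+P(\Q)$.

Any compact cycle in $\cB_G$ can be moved to an arbitrarily large value of $t$, where it misses all the other components. So these contribute zero.

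\emph{Step 2: the remaining components.} We claim that, if $k_\ell\in K_\ell$ and $\gamma k_\ell\cL$ is defined over $\Q_\ell$, then
\begin{equation}\label{e:loc}
\gamma k_\ell\cL=q\cL\quad\text{for some }q\in U_\ell,\text{ with }q\in Q\text{ if }\ell\mid Np.
\end{equation}
For $\ell=p$, \eqref{e:zr} gives $\gamma k_p=q\gamma b$, with $q\in Q(\Q_p)$ and $b\in K_p\cap\bar B$. Here $\gamma^{-1}q\gamma\in K_{n,m}$ fixes $w_0$, so $q\in U_p$. The plane $\gamma b\cL$ is defined over $\Q_p$ and contains $\gamma e_4=e_4+p^{-r}\bar\theta e_2$. So it contains $e_2$ and $e_4$, and equals $\cL$.

For $\ell\neq p$ we have $\gamma k_\ell\in K_\ell$, and we can choose $q\in H(\Z_\ell)$ with $q\cL=\gamma k_\ell\cL$. If $\ell\mid N$, the $W''$-component of $w_0q$ is primitive, since this holds for $w_0\gamma k_\ell$. The group $P_H(\Z_\ell)$ is transitive on integral vectors with this property, so we can arrange that $q\in Q(\Z_\ell)$. This proves \eqref{e:loc}.

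Now let $\delta\in P(\Q)^+$. By \eqref{e:loc} we may assume $h\in P_H(\Af)$. The intersection of $K_{n',m}$ with $\GL_2(F\otimes\Q_p)$ consists of the integral matrices $\left(\begin{smallmatrix}a_1&a_2\\a_3&a_4\end{smallmatrix}\right)$ with $a_1\equiv1\bmod p^m$, $a_3\equiv0\bmod p^{n'+2m}$ and $a_4\equiv1\bmod p^{n'}$. With $\beta=\bar\theta/p^r$, we have
\[ \gamma^{-1}\begin{pmatrix}a_1&a_2\\a_3&a_4\end{pmatrix}\gamma=\begin{pmatrix}a_1-a_3\beta&a_2+(a_1-a_4)\beta-a_3\beta^2\\a_3&a_4+a_3\beta\end{pmatrix}. \]
Taking $n'=n+r$, we find that $U_p\cap\GL_2(\Q_p)$ consists of the integral matrices with
\begin{equation}\label{e:UM}
a_1\equiv1\bmod p^r,\qquad a_3\equiv0\bmod p^{n+2r},\qquad a_4\equiv1\bmod p^{n+r}.
\end{equation}
Also $S(\widehat\Z)\subset U$. By strong approximation, the set $P_H(\Q)^+\backslash P_H(\Af)/(U\cap P_H)$ is represented without repetition by the elements $t_a$, placed at $p$, for $a\in(\Z/p^r)^\times/\pm1$.

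Take $h=t_a$. Then $\gamma_a^{-1}\delta\in t_aK$, so its $\GL_2$-determinant is a unit of $\cO$ congruent to $a$ modulo $p^m$. A unit other than $\pm1$ generates $\cO$ as a ring, and cannot be congruent to a rational integer. So we may choose the sign of $a$ such that $a\equiv1\bmod p^m$. Then $t_a\in K$ and $\delta\in\gamma_a\Gamma_P$. The contributing components are thus those of the pairs $(\gamma_a,t_a)$, with $a$ as in the statement, and they are distinct.

\emph{Step 3: the contribution of one component.} Conjugation by $t_a$ replaces $\theta$ by $a\theta$, so it suffices to treat $a=1$. This component is $(\Gamma\ltimes\Lambda)\backslash X_H^+$, where $\Gamma\ltimes\Lambda=P_H(\Q)^+\cap U$. By \eqref{e:UM}, $\Gamma=\Gamma_1(Np^{n+r})\cap\Gamma_0(A_r)$.

By \eqref{e:loc}, we have $U_p=(U_p\cap Q)(U_p\cap P_H)$, so $w_0U_p=w_0(U_p\cap P_H)$. Let $\phi_1$ be the characteristic function of $A_r\widehat\Z\times(1+Np^{n+r}\widehat\Z)$. It follows that
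\[ \phi''=\vol(w_0\widehat\Lambda)\,\phi_1. \]
The kernel of $x\mapsto w_0x$ on $\widehat\Lambda$ is $\widehat\Z E_{23}$, because $\gamma$ commutes with $E_{23}$. Hence $\vol(w_0\widehat\Lambda)=\vol(\widehat\Lambda)$. By Proposition \ref{p:H} and \eqref{e:PD}, the Eisenstein class on this component is $\pm\kappa c^2j(E(\phi_1))$, with coefficients in $H_1$ of the fibre.

On $H_1$ of the fibres, the push-forward to $\cB_G$ is $\operatorname{Ad}(\gamma^{-1}):R_H\to R_G$. Finally, $\phi_1$ is the trace of $\one_{w_0+A_r\widehat W''}$ from $\Gamma_1(A_r)$ to $\Gamma$. So the component contributes $\pm\kappa c^2\,\Xi_{r,1}$.
\end{proof}

\subsection{The $p$-adic Asai $L$-function}
Let $\Psi$ be a normalised cuspidal Bianchi eigenform of weight $(1,1)$ and level $Np^n$, in the conventions of \cite{LW}. This is the weight of the base change of a classical form of weight $3$. Suppose that $\Psi$ is ordinary, which means that its eigenvalue $\alpha$ at the ideal $p\cO$ is a $p$-adic unit. Let $\phi^*_\Psi$ be its modular symbol, a class in $H^1_c(Y^*)$ with coefficients dual to $R_G$. Let $L^{\rm As}(\Psi,\chi,s)$ be the imprimitive twisted Asai $L$-function of \cite{LW}.

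\begin{theorem}[Loeffler--Williams, {\cite[Theorems 1.1 and 7.5]{LW}}]\label{t:LW}
The formula
\[ \mu_\Psi(a+p^r\Z_p)=\alpha^{-r}\langle\phi^*_\Psi,\Xi_{r,a}\rangle \]
defines a measure $\mu_\Psi={}_cL^{\rm As}_p(\Psi)$ on $\Z_p^\times$. For every even character $\chi\neq1$ of $p$-power conductor, $\int\chi\,d\mu_\Psi$ is a non-zero multiple of $L^{\rm As}(\Psi,\bar\chi,1)$.
\end{theorem}

\begin{theorem}\label{t:rec}
For every integer $a$ prime to $p$,
\[ \langle\phi^*_\Psi,\partial\,\fZ^\ord_{n,m}(a)\rangle=\pm\kappa c^2\,\mu_\Psi(a+p^m\Z_p). \]
\end{theorem}
\begin{proof}
The proof of Proposition \ref{p:G} only uses that $\theta$ lies in $\cO$ and generates $\cO_p$, so it applies to $a\theta$. With Theorem \ref{t:LW}, it gives
\[ \langle\phi^*_\Psi,\partial(\cU_p^{k!-m}\fZ_{n,m}(a))\rangle=\pm\kappa c^2\,\alpha^{2\cdot k!}\,\mu_\Psi(a+p^m\Z_p) \]
whenever $k!\geq m$. Since $\alpha$ is a unit, $\alpha^{2\cdot k!}$ tends to $1$.
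\end{proof}

\section{The cyclotomic direction}\label{s:cyclo}

\subsection{Non-vanishing}
We first find a form whose Asai $L$-values are not all zero.

\begin{lemma}\label{l:nv}
Suppose that $N\geq6$ or $p\geq17$. There are an ordinary cuspidal Bianchi eigenform $\Psi$, of weight $(1,1)$ and level $Np^{n_0}$ for some $n_0\geq1$, and an even character $\chi\neq1$ of $p$-power conductor, such that $L^{\rm As}(\Psi,\chi,1)\neq0$.
\end{lemma}
\begin{proof}
The $p$-new subspace of $S_2(\Gamma_1(N)\cap\Gamma_0(p))$ is non-zero. For $p\geq17$, this holds because $X_0(p)$ has positive genus. For $N\geq6$, its dimension is one less than the number of supersingular points of $X_1(N)$ in characteristic $p$ \cite{DR}. This number is
\[ \frac{p-1}{24}\,N^2\prod_{q\mid N}(1-q^{-2})\geq2. \]
A newform occurring in this subspace is ordinary and special at $p$, so it has no complex multiplication. Thus its coefficient $a_\ell$ is non-zero for some prime $\ell\nmid Np$ inert in $F$.

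This form lies in a Hida family (\cite{Wi}; see also \cite{GK} for $p=2$). The coefficient $a_\ell$ of the family vanishes at only finitely many arithmetic points, while there are infinitely many such points of weight $3$. So there is an ordinary eigenform $f$, of weight $3$ and level $N$ times a power of $p$, without complex multiplication by $F$. Its base change to $F$ is cuspidal, of conductor dividing its level. It contains an eigenform $\Psi$ of level $Np^{n_0}$ whose eigenvalue $\alpha$ is the square of the unit $U_p$-eigenvalue of $f$.

Let $\varepsilon_f$ and $\varepsilon_F$ be the characters of $f$ and $F$; both are odd. Up to finitely many Euler factors,
\[ L^{\rm As}(\Psi,\chi,s)=L(\Sym^2f\otimes\chi,s)\,L(\varepsilon_f\varepsilon_F\chi,s-2). \]
For even $\chi$, the point $s=1$ is critical for both factors on the right. Their functional equations (see \cite{GJ} for the first) relate it to $s=4$, where the Euler products converge absolutely. So both factors are non-zero at $s=1$.

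If the conductor of $\chi$ is large, the Euler factors at $p$ on both sides are $1$. At each other bad prime $q$, the two sides differ by a fixed non-zero rational function of $\chi(q)q^{-s}$. Since $q$ topologically generates an open subgroup of $\Z_p^\times$, each value of $\chi(q)$ is taken by only finitely many $\chi$. So all but finitely many even $\chi$ have the required property.
\end{proof}

We now return to an arbitrary open subgroup $K^p\subset V_1(N)^p$ and an arbitrary generator $\theta$ of $\cO_p$.

\begin{theorem}\label{t:cyclo}
Let $g=2$, and suppose that $N\geq6$ or $p\geq17$. There is $m_0$ such that the following hold for all $n\geq m\geq m_0$.
\begin{enumerate}
\item The class $\fZ^\ord_{n,m}$ is non-zero in $H^5(Y_G(K_{n,m})(\C),\Q_p)$.
\item There is $r_0$ such that, for all $b\in\Z_p$, $k\geq0$ and $r\geq1$, if $b\,\cU_p^k\cZ_{n,m}$ is the trace of a class in $H^5_\et(Y_G(V_{n,m})_{\Q(\mu_{p^r})},\Z_p(3))$, then $v_p(b)\geq r-r_0$.
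\end{enumerate}
\end{theorem}
\begin{proof}
(1) The trace from $K^p$ to $V_1(N)^p$ commutes with $\cU_p$. It sends our class to $[U_1(N)^p:H\cap K^p]$ times the class of level $V_1(N)^p$. So we may assume $K^p=V_1(N)^p$.

Take $\Psi$ and $\chi$ from Lemma \ref{l:nv}. Choose $m_0\geq\max(n_0,2)$ such that the conductor of $\chi$ divides $p^{m_0}$, and regard $\Psi$ as an eigenform of level $Np^n$. By Theorems \ref{t:LW} and \ref{t:rec},
\[ \sum_{a\in(\Z/p^m)^\times}\bar\chi(a)\,\langle\phi^*_\Psi,\partial\,\fZ^\ord_{n,m}(a)\rangle=\pm\kappa c^2\int\bar\chi\,d\mu_\Psi\neq0. \]
So one of the classes $\fZ^\ord_{n,m}(a)$ is non-zero. By \S\ref{ss:ord} they differ by diamond operators, so all of them are.

(2) We transport the statement to level $K_{n,m}$ by the isomorphism $[\eta^m]$. Let $\mathbb T$ be the quotient of $H^5_\et(Y_G(K_{n,m})_{\bar\Q},\Z_p(3))$ by its torsion, and let $\mathbb T_r$ be its invariants under the Galois group of $\Q(\mu_{p^r})$. Since $\mathbb T$ is finitely generated, there is $r_1\geq1$ with $\mathbb T_r=\mathbb T_{r_1}$ for all $r\geq r_1$. For such $r$, the norm $\mathbb T_r\to\mathbb T_{r_1}$ is multiplication by $p^{r-r_1}$. Hence the image in $\mathbb T$ of any trace from $\Q(\mu_{p^r})$ lies in $p^{r-r_1}\mathbb T$.

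The endomorphism $\lim_i\cU_p^{i!-m-k}$ of $\mathbb T$ sends $b\,\cU_p^k\fZ_{n,m}$ to $b\,\fZ^\ord_{n,m}$. So $b\,\fZ^\ord_{n,m}\in p^{r-r_1}\mathbb T$. By (1), there is a largest integer $e$ with $\fZ^\ord_{n,m}\in p^e\mathbb T$, and we can take $r_0=r_1+e$.
\end{proof}

\subsection{Final remarks}
The bound in Theorem \ref{t:cyclo}(2) is sharp up to the constant, because $(p-1)p^{r-1}\cZ_{n,m}$ is the trace of the pull-back of $\cZ_{n,m}$.

Two cases of non-vanishing are not treated here: the finitely many pairs $(N,p)$ with $N\leq5$ and $p\leq13$, and the groups $\GU(g,g)$ with $g\geq3$. Theorems \ref{B} and \ref{D} concern push-forwards of Faltings' classes only. They do not exclude an Euler system for $\GU(2,2)$ built from other classes.

\appendix
\section{Proof of Proposition \ref{p:orbit}}\label{app}

Write $i'=2g+1-i$, and put
\[ u_0=1+\sum_{1\leq j\leq g/2}\big(\theta E_{2j-1,(2j)'}+\bar\theta E_{2j,(2j-1)'}\big),\qquad h=1+\sum_{\substack{g<i<2g\\i\text{ even}}}\big(E_{2g,i}-E_{i',1}\big). \]
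Then $u_0\in G(\Z_\ell)$ and $h\in H(\Z)\cap\bar B$, and both commute with $S$. The vector $w_1=w_0h$ has entry $1$ in each even position $i>g$, and $0$ elsewhere. It is fixed by $u_0$. We take $u=hu_0h^{-1}$, which fixes $w_0$. For $g=2$ we have $h=1$ and $u=u(\theta)$.

\subsection{The stabiliser}
Conjugating by $h$ and dividing by an element of $S$, we reduce (1) to the following claim. \emph{If $q\in\operatorname{Sp}_{2g}(R)$ fixes $w_1$, and $u_0^{-1}qu_0$ is lower triangular, then $q=1$.}

This is clear for $g\leq1$. For $g\geq2$, put
\[ f=u_0e_{2g}=e_{2g}+\bar\theta e_2,\qquad f'=u_0e_{2g-1}=e_{2g-1}+\theta e_1. \]
Then $q$ preserves the $R\otimes\cO$-modules $\langle f\rangle$ and $\langle f,f'\rangle$. Since $w_1f=1$ and $w_1f'=0$, we get $qf=f$ and $qf'=\beta f'$ for some $\beta$.

The entries of $q$ lie in $R$, and $1,\bar\theta$ is an $R$-basis of $R\otimes\cO$. So $q$ fixes $e_{2g}$ and $e_2$. As $e_2^tJf'=1$, it follows that $\beta=1$. In the same way, $q$ then fixes $e_{2g-1}$ and $e_1$. Hence $q$ preserves the orthogonal complement $\langle e_3,\dots,e_{2g-2}\rangle$. On this complement, $u_0$ and $w_1$ restrict to the corresponding data for $g-2$. The claim follows by induction.

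\subsection{The orbit}
Let $r,a\geq1$. For each $\mathsf G\in\{Q,\bar B,G\}$ we have
\[ [\mathsf G(\ell^r):\mathsf G(\ell^{r+a})]=\ell^{a\dim\mathsf G}, \]
where the dimension is that of the generic fibre. For $Q$ this holds by smoothness. For the other two groups, Gauss decomposition gives $G(\ell^r)=\cN(\ell^r)T(\ell^r)\bar\cN(\ell^r)$, compatibly with reduction. Here $T(\Z_\ell)=(\cO_\ell^\times)^g\times\Z_\ell^\times$. Each of $\cN(\Z_\ell)$ and $\bar\cN(\Z_\ell)$ is parametrised by a unipotent triangular matrix in $\GL_g(\cO_\ell)$ and a hermitian matrix over $\cO_\ell$. So the formula holds even when $\ell$ ramifies in $F$.

Now
\[ \dim Q=2g^2-g+1,\qquad\dim\bar B=2g^2+g+1,\qquad\dim G=4g^2+1. \]
Consider the images of $u^{-1}Q(\ell^r)u$ and $\bar B(\ell^r)$ in $G(\ell^r)/G(\ell^{r+a})$. By (1), their intersection has order at most $\ell^a$. Their product therefore has at least $\ell^{a(\dim Q+\dim\bar B-1)}=\ell^{a\dim G}$ elements, and is the whole group. Hence the compact set $u^{-1}Q(\ell^r)u\cdot\bar B(\ell^r)$ is dense in $G(\ell^r)$. This proves (2). \qed

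\begin{thebibliography}{GJS}

\bibitem[BZ]{BZ} I.~N. Bernstein and A.~V. Zelevinsky, \emph{Representations of the group $GL(n,F)$ where $F$ is a non-archimedean local field}, Russian Math. Surveys \textbf{31} (1976).

\bibitem[Ca]{Ca} A. Cauchi, \emph{Norm-compatible systems of cohomology classes for $\operatorname{GU}(2,2)$}, arXiv:1711.10571.

\bibitem[DR]{DR} P. Deligne and M. Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Lecture Notes in Math. \textbf{349}, Springer, 1973.

\bibitem[Fa]{Fa} G. Faltings, \emph{Arithmetic Eisenstein classes on the Siegel space: some computations}, Progr. Math. \textbf{239}, Birkh\"auser, 2005.

\bibitem[GJ]{GJ} S. Gelbart and H. Jacquet, \emph{A relation between automorphic representations of $GL(2)$ and $GL(3)$}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{11} (1978).

\bibitem[GK]{GK} E. Ghate and N. Kumar, \emph{Control theorems for ordinary $2$-adic families of modular forms}, in Automorphic representations and $L$-functions, Tata Inst. Fund. Res., 2013.

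\bibitem[GJS]{GJS} D. Ginzburg, D. Jiang and D. Soudry, \emph{Poles of $L$-functions and theta liftings for orthogonal groups}, J. Inst. Math. Jussieu \textbf{8} (2009).

\bibitem[Ha]{Ha} T. Haines, \emph{The base change fundamental lemma for central elements in parahoric Hecke algebras}, Duke Math. J. \textbf{149} (2009).

\bibitem[JR]{JR} H. Jacquet and S. Rallis, \emph{Symplectic periods}, J. Reine Angew. Math. \textbf{423} (1992).

\bibitem[JS]{JS} H. Jacquet and J. Shalika, \emph{On Euler products and the classification of automorphic representations I}, Amer. J. Math. \textbf{103} (1981).

\bibitem[Ka]{Ka} K. Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque \textbf{295} (2004).

\bibitem[Ki1]{Ki1} G. Kings, \emph{Degeneration of polylogarithms and special values of $L$-functions for totally real fields}, Doc. Math. \textbf{13} (2008).

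\bibitem[Ki2]{Ki2} G. Kings, \emph{Eisenstein classes, elliptic Soul\'e elements and the $\ell$-adic elliptic polylogarithm}, London Math. Soc. Lecture Note Ser. \textbf{418}, Cambridge Univ. Press, 2015.

\bibitem[Le]{Le} F. Lemma, \emph{On the residue of Eisenstein classes of Siegel varieties}, arXiv:1608.08554.

\bibitem[Li]{Li} J.-S. Li, \emph{Nonexistence of singular cusp forms}, Compositio Math. \textbf{83} (1992).

\bibitem[Lo]{Lo} D. Loeffler, \emph{Spherical varieties and norm relations in Iwasawa theory}, J. Th\'eor. Nombres Bordeaux \textbf{33} (2021).

\bibitem[LSZ]{LSZ} D. Loeffler, C. Skinner and S.~L. Zerbes, \emph{Euler systems for $\operatorname{GSp}(4)$}, J. Eur. Math. Soc. \textbf{24} (2022).

\bibitem[LW]{LW} D. Loeffler and C. Williams, \emph{$p$-adic Asai $L$-functions of Bianchi modular forms}, Algebra Number Theory \textbf{14} (2020), 1669--1710.

\bibitem[LX]{LX} W. Lu and G. Xi, \emph{Periods detecting Eisenstein series and sums of $L$-values I}, arXiv:2510.12446.

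\bibitem[Lu]{Lu} G. Lusztig, \emph{Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. \textbf{2} (1989).

\bibitem[MW]{MW} C. M\oe glin and J.-L. Waldspurger, \emph{Le spectre r\'esiduel de $GL(n)$}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{22} (1989).

\bibitem[Sha]{Sh} S.~W.~A. Shah, \emph{On distribution relations of polylogarithmic Eisenstein classes}, arXiv:2309.10938.

\bibitem[Shi]{Shin} S.~W. Shin, \emph{On the cohomological base change for unitary similitude groups}, appendix to W. Goldring, \emph{Galois representations associated to holomorphic limits of discrete series}, Compos. Math. \textbf{150} (2014).

\bibitem[Wi]{Wi} A. Wiles, \emph{On ordinary $\lambda$-adic representations associated to modular forms}, Invent. Math. \textbf{94} (1988).

\end{thebibliography}

\end{document}
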